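\documentclass[12pt, twoside, leqno]{article}

\usepackage{amsmath,amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{xthrm}{Theorem}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}

\baselineskip=17pt

\title{Sharp Lower Bounds for the Derivative along Orbits of Holomorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an orbit of a holomorphic map which keeps away from the singular
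set and is not attracted to a cycle. If the orbit or the singular set is
bounded, we prove that the derivative of the $n$-th iterate is at least a
constant times $n^{-2}$. The exponent is optimal. We also find optimal
rates at which the orbit may approach the singular set, or infinity, while
its lower Lyapunov exponent stays non-negative. For maps with one singular
value we get a polynomial lower bound along the singular orbit, and for
every polynomial we show that almost every point of the Julia set has zero
Lyapunov exponent.
\end{abstract}

\section{Introduction}

The Lyapunov exponent of an orbit measures the rate at which nearby orbits
move away from it. In one complex variable one expects strong contraction
to have only two causes: an attracting cycle, or close encounters with
singular values. We determine how much contraction is possible without them.

Throughout, $f:V\to V'$ is a holomorphic map between open sets
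$V\subseteq V'\subseteq\C$, and the \emph{singular set} $\cS$ is a
relatively closed subset of $V'$ such that
$f:V\setminus f^{-1}(\cS)\to V'\setminus\cS$ is an unbranched covering.
We write $z_n=f^n(z_0)$, and call $z_0$ \emph{attracted} if it lies in the
basin of an attracting (possibly superattracting) cycle. The
\textbf{lower Lyapunov exponent} at $z_0$ is
\[
\underline{\chi}_f(z_0)=\liminf_{n\to\infty}\frac1n\log|(f^n)'(z_0)|.
\]

Levin, Przytycki and Shen \cite[Theorem 1.3]{LPS} proved that
$\underline{\chi}_f(c)\ge0$ if $\cS=\{c\}$, the point $c$ is not attracted,
and its orbit keeps away from $\C\setminus V'$. They also treated orbits
that keep away from a finite singular set \cite[Lemma 2.2 and Remark
2.3]{LPS}. Weinstein extended the latter result to arbitrary singular sets:

\begin{xthrm}[{\cite[Theorem 1.1]{Wei}}]
Suppose that the orbit of $z_0$ is defined for all times and stays at a
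positive distance from $\cS\cup(\C\setminus V')$, and that the orbit or
$\cS$ is bounded. If $z_0$ is not attracted, then
$\underline{\chi}_f(z_0)\ge0$.
\end{xthrm}

The lower bounds for $|(f^n)'(z_0)|$ obtained in \cite{Wei} have the form
$\exp(-Cn^{4/5+\varepsilon})$ for a bounded orbit and $\exp(-Cn/\log n)$
for a bounded singular set. Our main result gives the true rate.

\begin{theorem}\label{thm:main}
Under the hypotheses of the preceding theorem there is $c>0$ such that
\[
|(f^n)'(z_0)|\ge\frac{c}{n^2}\qquad\text{for all }n\ge1.
\]
The exponent $2$ cannot be lowered, even for quadratic polynomials.
\end{theorem}

To describe orbits that do approach $\cS$ or infinity, we need some
notation. If $f$ is an affine map of $\C$ and some point is not attracted,
then $|f'|\ge1$; we leave this trivial case aside. For any other $f$ we can
fix $M_f\ge1$ such that $f$ is either not defined on all of
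$\overline{B}(0,M_f)$ or not injective there. Put
\begin{gather*}
d_n=\min\{1,\dist(z_n,\C\setminus V')\},\qquad
\delta_n=\min_{1\le i\le n}\min\{d_i,\dist(z_i,\cS)\},\\
\rho_n=\frac{M_f+\max_{0\le i\le n}|z_i|}{\delta_n}.
\end{gather*}

\begin{theorem}\label{thm:slow}
Suppose that $z_0$ is not attracted, that $z_n$ is defined and lies outside
$\cS$ for all $n\ge1$, and that $\log d_n=o(n)$. Then
$\underline{\chi}_f(z_0)\ge0$ in each of the following cases, where
$\kappa>0$ is any constant and $n$ runs over the positive integers:
\begin{enumerate}
\item[(a)] $\cS$ or the orbit is bounded, and
$\dist(z_n,\cS)\ge\kappa n^{-1/2}$;
\item[(b)] $\cS$ is bounded, its upper box dimension is less than $\alpha$,
and $\dist(z_n,\cS)\ge\kappa n^{-1/\alpha}$;
\item[(c)] $\cS$ is finite and $\dist(z_n,\cS)\ge e^{-o(n)}$;
\item[(d)] $\cS$ is arbitrary and $\rho_n=o(\sqrt n)$.
\end{enumerate}
\end{theorem}

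\begin{remark}\label{rem:sharp}
Cases (a) and (d) were known with $n^{\beta}$, $\beta<\frac12$, in place of
$n^{1/2}$ \cite[Remark 1.2]{Wei}, and case (c) was known for one singular
value \cite[Lemma 2.6]{LPS}. Section \ref{sec:main} shows that the exponent
$\frac12$ in (a) cannot be increased, and that $o$ cannot be replaced by $O$
in (c) or (d).
\end{remark}

Both theorems come from a single estimate for finite orbits. Let
$\nu_n(t)$ be the least number of closed discs of radius $t$ that cover the
set
\[
\{z_i:\ 1\le i\le n,\ \dist(z_i,\cS)\le t\}.
\]

\begin{theorem}\label{thm:estimate}
Suppose that $z_0$ is not attracted and that $z_1,\dots,z_n$ are defined and
lie outside $\cS$. Let $R\ge M_f$ be such that $\overline{B}(0,R)$ contains
either $\cS$ or $\{z_1,\dots,z_n\}$, and put
$N_n=\sum_{l\ge0}\nu_n(2^{-l}R)$. Then
\[
|(f^n)'(z_0)|\ge\frac{d_n}{|z_0|+M_f}\cdot\frac{e^{-C(N_n+1)}}{n^2}.
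\]
In particular, $|(f^n)'(z_0)|\ge e^{-C'\rho_n^2}\,n^{-2}$. Here $C$ and $C'$
are absolute constants.
\end{theorem}

Up to factors depending only on $f$ and on normalization, $\rho_n$ is the
parameter in the bound
$\rho_n^{-1}\exp(-C\gamma^{-2}\rho_n^{2+\gamma}n^{(4+\gamma)/5})$ of
\cite[Theorem 1.3]{Wei}. Both factors $e^{-C'\rho_n^2}$ and $n^{-2}$ in our
bound are optimal, apart from the value of $C'$.

When $\cS$ is finite, only the closest approach to each singular value
matters, and we can give its exact cost at the price of a larger power of
$n$.

\begin{theorem}\label{thm:finite}
There are absolute constants $A$ and $C$ with the following property. If
$\cS$ is finite, $z_0$ is not attracted and $z_1,\dots,z_n$ are defined,
then
\[
|(f^n)'(z_0)|\ge\frac{d_n}{|z_0|+M_f}\cdot
\frac{e^{-C(\#\cS+1)}}{(n+1)^{A}}
\prod_{s\in\cS\setminus\{z_0\}}\frac{\min_{0\le i\le n}|z_i-s|}{|z_0-s|}.
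\]
\end{theorem}

For one singular value, \cite[Lemma 2.4]{LPS} is an inequality of this kind
with $\lambda^{-n}$, for any $\lambda>1$, in place of $(n+1)^{-A}$. If
$\cS=\{c\}$ and $z_0=c$, the product is empty. So for $z^d+c$ and $ae^z+c$
we get $|(f^n)'(c)|\ge\mathrm{const}\cdot n^{-A}$ whenever $c$ is not
attracted, which strengthens \cite[Theorems 1.1 and 1.2]{LPS}. Necessarily
$A\ge2$; we do not know whether one can take $A=2$ in Theorem
\ref{thm:finite}.

Our last result was proved for unicritical polynomials in
\cite[Theorem 1.4]{LPS}.

\begin{theorem}\label{thm:poly}
Let $f$ be a polynomial of degree at least two. Then
$\frac1n\log|(f^n)'(z)|\to0$ for Lebesgue almost every $z$ in the Julia set
$J(f)$.
\end{theorem}

The proofs start from the telescopic construction of \cite{LPS}, also used
in \cite{Wei}, in which discs around $z_n$ are pulled back along the orbit.
We pull back all Jordan domains around $z_n$ instead, and count them with
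Werner's conformally invariant measure on loops \cite{Wer}. The idea of
carrying an invariant mass along an orbit and charging its loss to the
singular set was suggested by the hyperbolic area method for wandering
domains, due to Ye \cite{Ye} (see also \cite{DPU,PRW}). No result of those
papers is used here.

Theorem \ref{thm:estimate} is proved in Section \ref{sec:estimate},
Theorems \ref{thm:main} and \ref{thm:slow} in Section \ref{sec:main}, and
Theorems \ref{thm:finite} and \ref{thm:poly} in Section \ref{sec:finite}.

\section{Proof of Theorem \ref{thm:estimate}}\label{sec:estimate}

A \emph{loop} is a Jordan curve $\gamma\subset\C$, and $\hat\gamma$ is the
closed Jordan domain that it bounds. The loop \emph{surrounds} the interior
points of $\hat\gamma$. We use the following known facts.

\begin{theorem}[\cite{Wer,NW}]\label{thm:werner}
There is a measure $\mu$ on the set of loops with these properties.
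\begin{enumerate}
\item[(i)] A conformal isomorphism $D\to D'$ between plane domains carries
$\mu$ restricted to the loops in $D$ to $\mu$ restricted to the loops in
$D'$.
\item[(ii)] For $0<a\le b$, the loops that surround $x$ and lie in $B(x,b)$
but not in $B(x,a)$ have mass $\log(b/a)$.
\item[(iii)] The loops that surround $0$ and lie in $\{1<|z|<2\}$ have mass
$c_0>0$.
\item[(iv)] There is $C_0<\infty$ such that, for every closed disc of radius
$t$, the loops of diameter at least $t/4$ that meet the disc have mass at
most $C_0$.
\end{enumerate}
\end{theorem}

Items (i) and (ii) are \cite[Theorem 1 and Proposition 3]{Wer}, with $\mu$
suitably normalized. Item (iii) follows from the asymptotics in \cite{Wer}
for the mass of loops going around a thin annulus. The measure $\mu$ is
carried by outer boundaries of Brownian loops, and (iv) is the thinness of
that measure \cite[Lemma 4]{NW}, combined with translation and scale
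invariance. The $\sigma$-field is generated by the events that a loop lies
in a given annular region and goes around its hole. All sets of loops below
arise from these by countable operations.

The loops through a given point form a null set. Indeed, by (i) the mass of
those with diameter in $[2^k,2^{k+1})$ does not depend on $k$, and by (iv)
the sum of these masses over $k\ge0$ is finite.

Now fix $n\ge1$ and an orbit $z_0,\dots,z_n$ such that $z_0$ is not
attracted. Until the last step of this section we assume only that
$(f^n)'(z_0)\ne0$. Write $B(r)=B(z_n,r)$. By the Schwarz lemma:
\begin{equation}\label{eq:schwarz}
\parbox{0.82\textwidth}{no bounded simply connected domain containing $z_n$
is mapped into a compact subset of itself by an iterate of $f$.}
\end{equation}

\begin{definition}\label{def:pull}
Let $X\subseteq B(d_n)$ be a Jordan domain, open or closed, that contains
$z_n$, and let $0\le j\le n$. We say that $X$ \emph{can be pulled back $j$
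times} if there is a holomorphic map $g_j$ on a neighborhood of $X$ with
$f^j\circ g_j=\mathrm{id}$ and $g_j(z_n)=z_{n-j}$. This map is univalent and
is unique on $X$, and $g_i=f^{j-i}\circ g_j$ for $i\le j$.

Let $\sigma_j\in(0,d_n]$ be the largest radius such that $B(\sigma_j)$ can
be pulled back $j$ times. Let $\cL$ be the set of loops in $B(d_n)$ that
surround $z_n$. For $\gamma\in\cL$, let $j(\gamma)\le n$ be the largest
number of times that $\hat\gamma$ can be pulled back, and put
\[
\Phi(\gamma)=g_{j(\gamma)}(\gamma),\qquad
\cE=\{\Phi(\gamma):\ \gamma\in\cL,\ j(\gamma)<n\}.
\]
\end{definition}

The radii $d_n=\sigma_0\ge\dots\ge\sigma_n$ are those of \cite{LPS,Wei},
listed in reverse order. The map $f$ is injective on $g_n(B(\sigma_n))$, so
this domain omits a point of $\overline{B}(0,M_f)$. The Koebe quarter
theorem therefore gives
\begin{equation}\label{eq:koebe}
|(f^n)'(z_0)|\ge\frac{\sigma_n}{4(|z_0|+M_f)}.
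\end{equation}
To bound $\sigma_n$ from below we study the map $\Phi$.

\begin{claim}\label{claim:basic}
Let $\gamma\in\cL$, $j=j(\gamma)$ and $\eta=\Phi(\gamma)$.
\begin{enumerate}
\item[(a)] The set $\hat\eta$ contains $z_{n-j}$ and does not contain
$\overline{B}(0,M_f)$.
\item[(b)] If $j<n$, then the branch of $f^{-1}$ taking $z_{n-j}$ to
$z_{n-j-1}$ does not extend to a neighborhood of $\hat\eta$, and $\hat\eta$
meets $\cS$.
\item[(c)] If $\gamma'\in\cL$, $\gamma'\ne\gamma$ and $\Phi(\gamma')=\eta$,
then $j(\gamma')\ne j$ and $\gamma'\cap\gamma\ne\emptyset$.
\item[(d)] For every measurable $\cA\subseteq\cL$,
\[
\mu(\cA)=\int\#\{\gamma\in\cA:\ \Phi(\gamma)=\eta\}\,d\mu(\eta).
\]
\end{enumerate}
\end{claim}

\begin{proof}
(a) We have $\hat\eta=g_j(\hat\gamma)\ni z_{n-j}$. If $j\ge1$, then $f$ is
defined and injective on $\hat\eta$. If $j=0$, then $\hat\eta\subset B(1)$,
while $M_f\ge1$.

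(b) The first assertion is the maximality of $j$. If $\hat\eta\subset V'$
missed $\cS$, it would have a simply connected neighborhood in
$V'\setminus\cS$, and the branch would extend to that neighborhood.

(c) Put $j'=j(\gamma')$. Since $f^j(\hat\eta)=\hat\gamma$ and
$f^{j'}(\hat\eta)=\hat\gamma'$, we have $j'\ne j$. If the two loops are
disjoint, then one of them, say $\gamma'$, lies inside the other. Then
$j'\ge j$, hence $j'>j$, and $f^{j'-j}$ maps $\hat\gamma$ onto
$\hat\gamma'$. This contradicts \eqref{eq:schwarz}.

(d) Each $\hat\gamma$ lies in an open polygonal Jordan domain with rational
vertices that can be pulled back $j(\gamma)$ times. So $\cL$ splits into
countably many measurable pieces, on each of which $\Phi$ is induced by a
single conformal map. Apply Theorem \ref{thm:werner}(i) to each piece and
add up.
\end{proof}

Two loops with the same image under $\Phi$ produce a close return. The next
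claim says that such a return forces at most parabolic contraction. It is
the source of the exponent $2$.

\begin{claim}\label{claim:return}
Let $\gamma,\gamma'\in\cL$ lie in $B(r)$, with
$\Phi(\gamma)=\Phi(\gamma')=\eta$ and $j=j(\gamma)<j'=j(\gamma')$. Put
$p=j'-j$. Let $x\in\hat\eta$ and $v=|f^j(x)-f^{j'}(x)|$. Then, for every
real $q\ge\max\{2,j'/p\}$,
\[
\sigma_p\le10^4\max\{qr,\ q^2v\}.
\]
\end{claim}

\begin{proof}
Suppose that the inequality fails. Let $g$ be the branch $g_p$ on
$B(\sigma_p)\supset B(r)$, and let $\zeta=f^{j'}(x)\in\hat\gamma'$. On
$\hat\gamma'$ we have $g=f^j\circ g_{j'}$. Hence $g(\hat\gamma')=\hat\gamma$,
$|g(\zeta)-\zeta|=v$, and $g_{j'}=g_j\circ g$ on $\hat\gamma'$, where $g_j$
is the branch on $\hat\gamma$. Evaluating at $z_n$ and applying $f^{j-i}$,
we get
\begin{equation}\label{eq:periodic}
g_i(g(z_n))=z_{n-i-p}\qquad(0\le i\le j),
\end{equation}
where again $g_i$ is the branch on $\hat\gamma$.

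Put $\varrho=\sigma_p/2$, $\Delta=B(\zeta,\varrho/q)$ and
$\lambda=|g'(\zeta)|$. Then $g$ is univalent on $B(\zeta,\varrho)$, and
$B(r)\subset\Delta$ and $v<\varrho/q^2$. The Koebe distortion theorem gives
\[
\frac{\lambda|y-\zeta|}{(1+1/q)^2}\le|g(y)-g(\zeta)|
\le\frac{\lambda|y-\zeta|}{(1-1/q)^2}\qquad(y\in\overline\Delta).
\]
If $\lambda>(1+1/q)^3$, then $g(\Delta)$ contains the disc of radius
$\varrho/q+\varrho/q^2$ around $g(\zeta)$, and so contains
$\overline\Delta$. As $f^p(g(\Delta))=\Delta$, this contradicts
\eqref{eq:schwarz}. Therefore $\lambda\le(1+1/q)^3$. Since
$(1-1/q)^{-1}\le e^{2/q}$, it follows that
\[
|g(y)-\zeta|\le v+e^{7/q}|y-\zeta|\qquad(y\in\Delta).
\]
By induction on the integer $k\le q$, every $y\in B(r)$ satisfies
\[
|g^k(y)-\zeta|\le e^{7k/q}(2r+kv)<\frac{3e^7\sigma_p}{10^4q}<\frac\varrho q.
\]
So $g^k$ is defined on $B(r)$ and maps it into $\Delta\subset B(\sigma_p)$.

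For $0\le i\le j'$ write $i=kp+m$ with $0\le m<p$. Then $k\le q$, and
$G_i=g_m\circ g^k$, with $g_m$ the branch on $B(\sigma_p)$, is a holomorphic
right inverse of $f^i$ on $B(r)$. We show by induction that
$G_i(z_n)=z_{n-i}$. This is clear for $i<p$. If $p\le i\le j'$, the
induction hypothesis and uniqueness of branches give $G_{i-p}=g_{i-p}$ on
$\hat\gamma$. Since $g(z_n)\in\hat\gamma$, formula \eqref{eq:periodic}
yields
\[
G_i(z_n)=G_{i-p}(g(z_n))=z_{n-i}.
\]
Thus $G_{j'}$ pulls $\hat\gamma$ back $j'>j(\gamma)$ times, a contradiction.
\end{proof}

We now pass to dyadic scales. For $k\ge0$ put $r_k=2^{-k}d_n$. Let $T_k$ be
the least $j\in\{1,\dots,n\}$ with $\sigma_j\le r_k$, and let $T_k=n+1$ if
there is none. Then $1=T_0\le T_1\le\dots$, and $T_k=n+1$ for large $k$. The
definitions give, for $\gamma\in\cL$,
\begin{equation}\label{eq:times}
\gamma\subset B(r_k)\ \Rightarrow\ j(\gamma)\ge T_k-1,\qquad
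\hat\gamma\supset B(r_k)\ \Rightarrow\ j(\gamma)\le T_k-1.
\end{equation}
Moreover, if $1\le p<T_k$, then $\sigma_p>r_k$. Hence the largest index $l$
with $r_l\ge\sigma_p$ satisfies
\begin{equation}\label{eq:l}
l<k,\qquad T_l\le p,\qquad r_l<2\sigma_p.
\end{equation}

Let $k_*$ be the largest index with $r_{k_*}\ge\sigma_n$, so that
$T_{k_*}\le n$. For $1\le k\le k_*$ let $\Gamma_k$ be the set of loops in
$\cL$ that lie in $\{r_k<|z-z_n|<2r_k\}$. Then $\mu(\Gamma_k)=c_0$, and
$j(\gamma)<T_k\le n$ for $\gamma\in\Gamma_k$. Put $m=12\cdot10^4$. Call $k$
\emph{crowded} if more than $m^3$ loops of $\Gamma_k$ have the same image
under $\Phi$, and \emph{sparse} otherwise.

\begin{claim}\label{claim:sparse}
There are at most $m^3\mu(\cE)/c_0$ sparse indices.
\end{claim}

\begin{proof}
If $k$ is sparse, then $\mu(\Phi(\Gamma_k))\ge c_0/m^3$ by Claim
\ref{claim:basic}(d). Loops from different families $\Gamma_k$ are disjoint.
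So, by Claim \ref{claim:basic}(c), the sets $\Phi(\Gamma_k)$ are pairwise
disjoint subsets of $\cE$.
\end{proof}

\begin{claim}\label{claim:crowded}
If $k$ is crowded, then $r_kT_k^2\ge r_lT_l^2$ for some $0\le l<k$.
\end{claim}

\begin{proof}
Let $\eta$ be the image of more than $m^3$ loops $\gamma\in\Gamma_k$, and
fix $x\in\hat\eta$. The times $j(\gamma)$ of these loops are distinct and
lie in $[0,T_k)$. The points $f^{j(\gamma)}(x)$ lie in a square of side
$4r_k$. Divide the interval into $m$ equal half-open intervals and the
square into $m^2$ equal squares. Two of the loops fall in the same interval
and the same square. In the notation of Claim \ref{claim:return} they have
\[
1\le p<T_k/m,\qquad v\le6r_k/m.
\]
That claim, with $r=2r_k$ and $q=T_k/p>m$, gives
$\sigma_p\le6\cdot10^4q^2r_k/m=q^2r_k/2$. For the index $l$ of \eqref{eq:l}
we get $r_lT_l^2\le2\sigma_pp^2\le r_kT_k^2$.
\end{proof}

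\begin{corollary}\label{cor:key}
For an absolute constant $C_1$,
\[
|(f^n)'(z_0)|\ge\frac{d_n}{8(|z_0|+M_f)}\cdot\frac{e^{-C_1\mu(\cE)}}{n^2}.
\]
\end{corollary}

\begin{proof}
Let $b_k$ be the number of sparse indices in $\{1,\dots,k\}$. We show by
induction that $r_kT_k^2\ge2^{-b_k}d_n$ for $0\le k\le k_*$. For $k=0$ there
is equality. For sparse $k$ use $r_kT_k^2\ge\frac12r_{k-1}T_{k-1}^2$, and
for crowded $k$ use Claim \ref{claim:crowded}. Consequently
\[
2\sigma_nn^2\ge r_{k_*}T_{k_*}^2\ge2^{-b_{k_*}}d_n,
\]
and we conclude by Claim \ref{claim:sparse} and \eqref{eq:koebe}.
\end{proof}

It remains to estimate $\mu(\cE)$. Let $R$ be as in Theorem
\ref{thm:estimate}.

\begin{claim}\label{claim:mass}
The loops in $\cE$ of diameter greater than $R$ have mass at most $C_0$. For
every $t>0$, those with diameter in $(t/2,t]$ have mass at most
$C_0\nu_n(t)$.
\end{claim}

\begin{proof}
Let $\eta\in\cE$. By Claim \ref{claim:basic}, $\hat\eta$ contains a point of
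$\cS$ and a point $z_i$ with $1\le i\le n$, and does not contain
$\overline{B}(0,R)$. So $\hat\eta$ meets $\overline{B}(0,R)$ without
containing it, and hence $\eta$ meets $\overline{B}(0,R)$. Theorem
\ref{thm:werner}(iv) gives the first assertion.

If the diameter of $\eta$ is in $(t/2,t]$, then $\dist(z_i,\cS)\le t$. So
$z_i$ lies in one of $\nu_n(t)$ fixed discs of radius $t$, and $\eta$ lies
in the concentric disc of radius $2t$. Apply Theorem \ref{thm:werner}(iv)
again.
\end{proof}

If $z_1,\dots,z_n\notin\cS$, then $(f^n)'(z_0)\ne0$. Summing over
$t=2^{-l}R$ gives $\mu(\cE)\le C_0(N_n+1)$, and Corollary \ref{cor:key}
yields the first inequality of Theorem \ref{thm:estimate}.

For $t\le R$, the set covered in the definition of $\nu_n(t)$ lies in
$\overline{B}(0,2R)$, and it is empty if $t<\delta_n$. Hence, for an
absolute constant $C_2$,
\begin{equation}\label{eq:crude}
\nu_n(t)\le C_2(R/t)^2,\qquad N_n\le2C_2(R/\delta_n)^2.
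\end{equation}
Take $R=M_f+\max_{i\le n}|z_i|$. Then $N_n\le2C_2\rho_n^2$ and
$d_n/(|z_0|+M_f)\ge\rho_n^{-1}$, where $\rho_n\ge1$. The second inequality
of Theorem \ref{thm:estimate} follows. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:slow}, and
examples}\label{sec:main}

In Theorem \ref{thm:main} we can choose $R$ independently of $n$, and
$d_n\ge\delta_n$ are bounded away from zero. By \eqref{eq:crude} the numbers
$N_n$ are bounded, so the lower bound follows from Theorem
\ref{thm:estimate}. Its optimality is Example \ref{ex:parabolic} below.

Case (d) of Theorem \ref{thm:slow} is the second inequality of Theorem
\ref{thm:estimate}. In the other cases $R$ can be fixed, and it is enough to
show that $N_n=o(n)$. Note that $\nu_n(t)=0$ for
$t<\min_{1\le i\le n}\dist(z_i,\cS)$.

In case (c) we have $\nu_n(t)\le\#\cS$, and only $o(n)$ terms of $N_n$ are
non-zero. In case (b) there is $0<\alpha'<\alpha$ with
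$\nu_n(t)=O(t^{-\alpha'})$ for $t\le R$, uniformly in $n$. Hence
$N_n=O(n^{\alpha'/\alpha})$.

In case (a) put $t_n=\kappa n^{-1/2}$, fix $L>1$, and let $n$ be so large
that $Lt_n\le R$. The terms of $N_n$ with $t<t_n$ vanish. By
\eqref{eq:crude}, the terms with $t\ge Lt_n$ add up to at most
$2C_2R^2n/(\kappa L)^2$. There remain at most $1+\log_2L$ terms, with
$t_n\le t<Lt_n$. For such $t$, choose a maximal $t_n$-separated subset of
the set to be covered; it has at least $\nu_n(t)$ points. The open discs of
radius $t_n/2$ around these points are disjoint and lie in
\[
\{x\in B(0,3R):\ 0<\dist(x,\cS)<2Lt_n\}.
\]
These sets decrease to the empty set as $n\to\infty$, so their areas tend to
zero. Thus $\nu_n(t)=o(t_n^{-2})=o(n)$. Therefore
$\limsup N_n/n\le2C_2R^2/(\kappa L)^2$, and $L$ is arbitrary. This proves
Theorem \ref{thm:slow}. \qed

\medskip
The following examples establish the optimality statements of the
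introduction.

\begin{example}\label{ex:parabolic}
Let $f(z)=z+z^2$, so that $\cS=\{-\frac14\}$, and let
$-\frac14\le z_0<0$. The orbit increases to the parabolic point $0$. Since
$1/|z_{i+1}|\ge1/|z_i|+1$, we have $|z_n|\le1/n$. Also
$0<f'(z_i)=1+2z_i\le(z_{i+1}/z_i)^2$, and hence
\[
0<(f^n)'(z_0)\le(z_n/z_0)^2\le(nz_0)^{-2}.
\]
For $z_0>-\frac14$ this shows that the exponent in Theorems \ref{thm:main}
and \ref{thm:estimate} is optimal. For $z_0=-\frac14$ it shows that $A\ge2$
in Theorem \ref{thm:finite}.
\end{example}

\begin{example}
Let $B(a_i,2t_i)$, $i\ge0$, be disjoint discs with non-increasing radii, and
let $V$ be their union. Given an open set $V'\supseteq V$, put
$\cS=V'\setminus\bigcup_{i\ge1}B(a_i,t_i)$ and
\[
f(z)=a_{i+1}+\frac{t_{i+1}}{2t_i}(z-a_i)\qquad\text{on }B(a_i,2t_i).
\]
Then $f:V\to V'\setminus\cS$ is a conformal bijection without cycles. For
$z_0=a_1$ we have $\dist(z_n,\cS)=t_{n+1}$ and $|(f^n)'(z_0)|\le2^{-n}$.

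First let $V'=\C$ and $t_i=1$, and let the $a_i$ list the lattice
$4\mathbb{Z}^2$ in order of non-decreasing modulus. Then
$\rho_n=O(\sqrt n)$. So Theorem \ref{thm:slow}(d) and the factor
$e^{-C'\rho_n^2}$ are optimal, and the boundedness hypothesis in Theorem
\ref{thm:main} cannot be dropped.

Next let $t_i=2^{-l}l^{-2}$ for $4^{l-1}\le i+1<4^l$, $l\ge1$. The discs
with a given $l$ fit in a square of side $4l^{-2}$. So all the discs fit in
a bounded set, and we can take for $V'$ a large disc. Now both $\cS$ and the
orbit are bounded, and $\dist(z_n,\cS)$ is comparable to
$n^{-1/2}(\log n)^{-2}$. Hence the exponent in Theorem \ref{thm:slow}(a) is
optimal.
\end{example}

\begin{example}
Let $V=\C\setminus\{0\}$, $V'=\C$, $\cS=\{0\}$ and $f(z)=\lambda z$ with
$0<\lambda<1$. There are no cycles in $V$, and
$|(f^n)'(z_0)|=\lambda^n=\min_{i\le n}|z_i|/|z_0|$. So no exponential rate
of approach can be allowed in Theorem \ref{thm:slow}(c), and the product in
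Theorem \ref{thm:finite} cannot be raised to a power less than one.
\end{example}

\section{Maps with finitely many singular values}\label{sec:finite}

We keep the notation of Section \ref{sec:estimate}. In proving Theorem
\ref{thm:finite} we may assume that $(f^n)'(z_0)\ne0$. Indeed, suppose that
$f'(z_{i-1})=0$ for some $1\le i\le n$. Then $z_i\in\cS$, and $z_i\ne z_0$
because $z_0$ is not on a superattracting cycle. So the product in the
theorem vanishes.

The main point is that $\Phi$ becomes injective after a set of logarithmic
mass is removed.

\begin{claim}\label{claim:injective}
There is a measurable set $\cA\subseteq\cL$ such that $\Phi$ is injective on
$\cA$ and $\mu(\cL\setminus\cA)\le40C_0\log(n+1)$.
\end{claim}

\begin{proof}
Put $u_k=20\log T_k$. This sequence is non-decreasing, starts at $0$, and is
eventually equal to $20\log(n+1)$. \emph{Mark} the index $k\ge0$ if at least
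one of the following holds:
\begin{enumerate}
\item[(M1)] $\lfloor u_{k+1}\rfloor\ne\lfloor u_k\rfloor$;
\item[(M2)] $u_k-u_l>k-l$ for some $0\le l<k$.
\end{enumerate}
At most $20\log(n+1)$ indices satisfy (M1). Only finitely many satisfy (M2).
Take the largest of them, $k$, with a corresponding $l$; then take the
largest one not exceeding $l$, and continue. The resulting intervals $(l,k]$
are disjoint and cover all indices satisfying (M2). Their total length is at
most the total increase of $u$, which is $20\log(n+1)$. So there are at most
$40\log(n+1)$ marked indices.

Let $Y_k=\{r_{k+1}\le|z-z_n|\le r_k\}$, and let $\cA$ consist of the loops
in $\cL$ that avoid $Y_k$ for every marked $k$. A loop in $\cL$ that meets
$Y_k$ has diameter at least $r_k/2$. So Theorem \ref{thm:werner}(iv) gives
the bound on $\mu(\cL\setminus\cA)$.

Suppose that two different loops $\gamma,\gamma'\in\cA$ have the same image.
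By Claim \ref{claim:basic}(c) their union is connected, and we may assume
that $j=j(\gamma)<j'=j(\gamma')$. Let $k$ be the largest index with
$\gamma\cup\gamma'\subset B(r_k)$. The union meets $Y_k$, so $k$ is not
marked, and $j\ge T_k-1$ by \eqref{eq:times}.

Let $h$ be the first marked index after $k$. The connected set
$\gamma\cup\gamma'$ avoids $Y_h$, so it lies outside $B(r_h)$, and
$j'\le T_h-1$ by \eqref{eq:times}. If there is no marked index after $k$,
choose any $h>k$ with $T_h=n+1$; then again $j'\le T_h-1$. In both cases
(M1) fails for $k,\dots,h-1$, so $T_h<e^{1/20}T_k$. Hence
\[
1\le p=j'-j\le T_h-T_k<T_k/19.
\]
Put $q=T_h/p>19$. Claim \ref{claim:return}, with $r=r_k$ and $v\le2r_k$,
gives $\sigma_p\le2\cdot10^4q^2r_k$. For the index $l$ of \eqref{eq:l} this
implies $2^{k-l}<4\cdot10^4q^2$. On the other hand, (M2) fails for $k$, so
\[
q^{20}\le e\,(T_k/T_l)^{20}\le e^{k-l+1}\le e\cdot4^{k-l}
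<e\,(4\cdot10^4q^2)^2.
\]
Thus $q^{16}<10^{10}$, which is impossible for $q>19$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For $x\in\C$ and $0<a\le b$ we have
\begin{equation}\label{eq:around}
\mu\{\eta:\ x\in\hat\eta,\ \eta\not\subset B(x,a),\
\hat\eta\not\supset\overline{B}(x,b)\}\le\log(b/a)+C_0.
\end{equation}
Indeed, such a loop either lies in $B(x,b)$, or has diameter at least $b$
and meets $\overline{B}(x,b)$. So \eqref{eq:around} follows from Theorem
\ref{thm:werner}(ii) and (iv).

Put $\Lambda=|(f^n)'(z_0)|$ and $a_s=\min_{0\le i\le n}|z_i-s|$. We may
assume that $a_s>0$ for all $s\in\cS\setminus\{z_0\}$. For small
$\varepsilon>0$ let $\mathcal{F}$ be the image under $\Phi$ of the set of
loops in $\cA$ that are not contained in $B(\varepsilon)$. By Theorem
\ref{thm:werner}(ii) and Claims \ref{claim:basic}(d) and
\ref{claim:injective},
\begin{equation}\label{eq:lower}
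\mu(\mathcal{F})\ge\log(d_n/\varepsilon)-40C_0\log(n+1).
\end{equation}

If $\varepsilon$ is small enough, no loop $\eta=\Phi(\gamma)$ of
$\mathcal{F}$ lies in $B(z_0,\varepsilon/(2\Lambda))$. When $j(\gamma)=n$,
this is because $f^n$ maps that disc into $B(\varepsilon)$. When
$j(\gamma)<n$, it is because the diameters of the loops in $\cE$ are bounded
away from zero, by Claim \ref{claim:basic}(b). In view of Claim
\ref{claim:basic}(a), the loops of $\mathcal{F}$ with $z_0\in\hat\eta$ are
therefore counted by \eqref{eq:around} with $x=z_0$,
$a=\varepsilon/(2\Lambda)$ and $b=|z_0|+M_f$.

If $\eta\in\mathcal{F}$ and $z_0\notin\hat\eta$, then $\eta\in\cE$. So
$\hat\eta$ contains some $s\in\cS\setminus\{z_0\}$ and some $z_i$. These
loops are counted by \eqref{eq:around} with $x=s$, $a=a_s$ and $b=|z_0-s|$.
Altogether,
\[
\mu(\mathcal{F})\le\log\frac{2\Lambda(|z_0|+M_f)}{\varepsilon}
+\sum_{s\in\cS\setminus\{z_0\}}\log\frac{|z_0-s|}{a_s}+C_0(\#\cS+1).
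\]
Comparing this with \eqref{eq:lower}, we see that $\varepsilon$ cancels, and
the theorem follows with $A=40C_0$.
\end{proof}

From now on $f$ is a polynomial of degree $D\ge2$, $V=V'=\C$, and $\cS$ is
the set of critical values. Points of $J(f)$ are not attracted.

\begin{claim}\label{claim:polybound}
There are constants $c_1,\beta>0$, depending only on $f$, such that for all
$z_0\in J(f)$ and $n\ge1$,
\[
|(f^n)'(z_0)|\ge c_1n^{-2}\lambda_n^{\beta},\qquad
\lambda_n=\min\{1,|f'(z_0)|,\dots,|f'(z_{n-1})|\}.
\]
\end{claim}

\begin{proof}
We may assume that $\lambda_n>0$. Since $f''$ is bounded near $J(f)$, there
is $a=a(f)>0$ such that $f$ is injective on $B(z_i,4a\lambda_n)$ for all
$i<n$. By the Koebe quarter theorem, the branch of $f^{-1}$ taking $z_{i+1}$
to $z_i$ is defined on $B(z_{i+1},a\lambda_n^2)$. So, by Claim
\ref{claim:basic}(b), every loop in $\cE$ has diameter at least
$a\lambda_n^2$. Fix $R\ge M_f$ with $\cS\subset\overline{B}(0,R)$. As
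$\nu_n(t)\le\#\cS$, Claim \ref{claim:mass} gives
$\mu(\cE)\le C(f)(1+\log(1/\lambda_n))$. Now apply Corollary \ref{cor:key}.
\end{proof}

The next claim is proved for unicritical polynomials in
\cite[Lemma 4.1]{LPS}. The same argument works in general, and we include it
for completeness.

\begin{claim}\label{claim:ae}
Let $c\in J(f)$ be a critical point and let $\alpha>0$. For almost every
$z\in\C$ we have $|f^n(z)-c|\ge e^{-2\alpha n}$ for all large $n$.
\end{claim}

\begin{proof}
We first recall \cite[Lemma 1]{Prz}: there is $K>0$ such that, for small
$r$, if $w$ and $f^p(w)$ both lie in $B(c,r)$ and $p\ge1$, then
$p\ge K\log(1/r)$. Indeed, $f(B(c,4r))$ has diameter $O(r^2)$ and $f$ is
Lipschitz near $J(f)$. So for smaller $p$ the map $f^p$ would send $B(c,4r)$
into $B(c,2r)$, and $c$ would be attracted.

Let $n$ be large, let $r=e^{-\alpha n}$, and let $W$ be a component of
$f^{-n}(B(c,r))$. All the domains $f^i(W)$, $i\le n$, are simply connected.
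Suppose that a critical point $c'$ lies in both $f^i(W)$ and $f^{i'}(W)$,
where $0\le i<i'<n$. Then $w=f^{n-i'}(c')$ and $f^{i'-i}(w)$ both lie in
$B(c,r)$, so $i'-i\ge K\alpha n$. Hence the degree of $f^n:W\to B(c,r)$ is
at most
\[
Q=D^{(D-1)(1+1/(K\alpha))},
\]
which does not depend on $n$ or $W$.

In a Riemann coordinate on $W$, the function $(f^n-c)/r$ is a Blaschke
product with at most $Q$ factors. Where its modulus is less than $r$, some
factor has modulus less than $r^{1/Q}$. So the set
$\{z\in W:|f^n(z)-c|<r^2\}$ is covered by at most $Q$ sets of the form
$\psi(B(0,r^{1/Q}))$, with $\psi:B(0,1)\to W$ a conformal isomorphism. The
power series formula for area shows that each of these has area at most
$r^{2/Q}\area(W)$. The components $W$ are disjoint and lie in a bounded set
independent of $n$. Therefore
\[
\area\{z:\ |f^n(z)-c|<e^{-2\alpha n}\}=O(e^{-2\alpha n/Q}),
\]
and the Borel--Cantelli lemma finishes the proof.
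\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Only countably many points have an orbit that hits a critical point, and the
critical points outside $J(f)$ are at a positive distance from $J(f)$. So
Claim \ref{claim:ae}, applied along a sequence $\alpha\to0$, gives
$\log\lambda_n=o(n)$ for almost every $z_0\in J(f)$. By Claim
\ref{claim:polybound}, $\underline{\chi}_f(z_0)\ge0$ for these points.

For the opposite inequality we use \cite[Theorem 1.5]{LPS} and its
consequence stated there: for any polynomial, a point $z\in J(f)$ with
$\limsup\frac1n\log|(f^n)'(z)|>0$ is not a Lebesgue density point of $J(f)$.
Such points form a null set.
\end{proof}

\end{document}
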